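\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}{Construction}[section]
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Exact results and exponential bounds\\ for 1-cross intersecting set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(a,b,1)$ be the largest number of pairs $(A_i,B_i)$ with $|A_i|\le a$, $|B_i|\le b$, $A_i\cap B_i=\emptyset$ and $|A_i\cap B_j|=1$ for $i\ne j$. F\"uredi, Gy\'arf\'as and Kir\'aly determined $m(2,b,1)$ and showed that $m(n,n,1)\ge 5^{n/2}$ for even $n$. King, Magnan and Palmer recently proved $m(n,n,1)\le e^n$ and asked whether the base $e$ can be lowered. We prove that the maximum size is
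\begin{itemize}
\item equal to $\prod_{s=0}^{a-1}\lfloor (a+b+s)/a\rfloor$ for every $a$ and every $b\ge k_0a$, where $k_0$ is an absolute constant,
\item at most $e^{\sqrt{3ab}/2}$ for all $a,b$, hence less than $2.378^n$ if $a=b=n$,
\item less than $4\cdot 2.2362^n$ if $a=b=n$ and the system satisfies a symmetry condition, which holds for the known systems of size $5^{n/2}=(2.23606\ldots)^n$.
\end{itemize}
\end{abstract}

\section{Introduction, results}

A \emph{set pair system} (SPS) of size $m$ is a sequence $\{(A_i,B_i)\}_{i=1}^m$ of pairs of finite sets. It is \emph{$(a,b)$-bounded} if $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Bollob\'as~\cite{BO} proved that $m\le\binom{a+b}{a}$ holds for such a system, provided that $A_i\cap B_j$ is empty exactly when $i=j$. F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} initiated the study of \emph{$1$-cross intersecting} systems, defined by
$$A_i\cap B_i=\emptyset\quad\text{for all } i,\qquad\qquad |A_i\cap B_j|=1\quad\text{for all } i\ne j.$$
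We write $m(a,b,1)$ for the maximum size of an $(a,b)$-bounded $1$-cross intersecting SPS. They proved the product inequality
\begin{equation}\label{prod}
m(a_1+a_2,b_1+b_2,1)\ge m(a_1,b_1,1)\cdot m(a_2,b_2,1),
\end{equation}
the lower bound $m(n,n,1)\ge5^{n/2}$ for even $n$, and the formula
\begin{equation}\label{two}
m(2,n,1)=\left(\left\lfloor\frac n2\right\rfloor+1\right)\left(\left\lceil\frac n2\right\rceil+1\right)\qquad(n\ge4).
\end{equation}
For $a,b\ge 2$, Holzman~\cite{Hol} improved the bound of Bollob\'as by the factor $29/30$, and Kostochka, McCourt and Nahvi~\cite{KMN} by the factor $5/6$. King, Magnan and Palmer~\cite{KMP} obtained the first exponential improvement on the diagonal,
\begin{equation}\label{kmp}
m(a,b,1)\le e^{\sqrt{ab}}.
\end{equation}

The next four subsections state our results. The main ones are Theorem~\ref{exact}, which extends the formula in~\eqref{two} to every $a$ when $b/a$ is large, and Theorem~\ref{rate}, which improves~\eqref{kmp}. Notation is fixed in Section~\ref{notation}. The upper bounds are proved in Sections~\ref{weighted} and~\ref{spectral}, which are independent of each other. Section~\ref{constructions} contains the constructions, and the last section lists what remains open.

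\subsection{$(a,b)$-bounded 1-cross intersecting SPS with $b$ large}

For fixed $a\ge3$ and large $b$, the bounds above place $m(a,b,1)$ between about $b^a/a^a$ and $\frac56b^a/a!$. We show that the product construction is exactly optimal once $b/a$ exceeds an absolute constant.

\begin{restatable}{thm}{thmexact}\label{exact}
There is an absolute constant $k_0$ with the following property. If $a\ge 1$ and $a+b=ka+r$, where $0\le r<a$ and $k\ge k_0$, then
$$m(a,b,1)=k^{a-r}(k+1)^r.$$
\end{restatable}

The upper bound comes from an inequality for sets of arbitrary sizes.

\begin{restatable}{thm}{thmkraft}\label{kraft}
Let $k\ge k_0$ be an integer, $y=\frac{k}{k+1}$ and $x=\frac1k\left(1+\frac1k\right)^{k-1}$. Then every $1$-cross intersecting SPS satisfies
$$\sum_{i=1}^m x^{|A_i|}y^{|B_i|}\le1.$$
\end{restatable}

The theorem of Bollob\'as gives this inequality when $x+y=1$, that is, for $x=1/(k+1)$. Thus we gain a factor of about $e$ for each element of $A_i$.

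\subsection{The exponential growth rate}

By~\eqref{prod}, the limit $\lambda=\lim_{n\to\infty} m(n,n,1)^{1/n}$ exists, and the results quoted above give $\sqrt5\le\lambda\le e$. King, Magnan and Palmer asked whether $\lambda<e$. The answer is yes.

\begin{restatable}{thm}{thmrate}\label{rate}
For all positive integers $a,b$ we have $m(a,b,1)\le e^{\sqrt{3ab}/2}$. In particular,
$$2.236<\sqrt5\le\lambda\le e^{\sqrt3/2}<2.378.$$
\end{restatable}

\subsection{Symmetric 1-cross intersecting SPS}

We do not determine $\lambda$, but one extra hypothesis nearly closes the gap. The \emph{load} of an element $v$ is the number of pairs $(i,j)$ with $v\in A_i\cap B_j$. Call a $1$-cross intersecting SPS \emph{symmetric} if for all $i\ne j$ the element of $A_i\cap B_j$ has the same load as the element of $A_j\cap B_i$.

\begin{restatable}{thm}{thmsym}\label{sym}
A symmetric $(a,b)$-bounded $1$-cross intersecting SPS has size less than $4\cdot2.2362^{\sqrt{ab}}$.
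\end{restatable}

The systems of size $5^{n/2}$ from~\cite{FGK} are symmetric (Construction~\ref{pentagon}). So the growth rate for symmetric systems lies between $2.2360$ and $2.2362$.

\subsection{Biclique partitions}

Let $B_{2m}$ be $K_{m,m}$ minus a perfect matching. It is shown in~\cite{FGK} that $m\le m(n,n,1)$ holds if and only if the edges of $B_{2m}$ can be partitioned into complete bipartite graphs so that each vertex is in at most $n$ of them. Theorem~\ref{rate} therefore has the following consequence.

\begin{coroll}
In every biclique partition of $B_{2m}$, some vertex belongs to at least $\frac{2}{\sqrt3}\ln m$ bicliques. \qed
\end{coroll}

\section{Notation and general setting}\label{notation}

From now on, a \emph{system} is a $1$-cross intersecting SPS. Sizes $0$ and $1$ are allowed, and so are empty sets. Put $[m]=\{1,\dots,m\}$. For an element $v$ of the ground set $\bigcup_i(A_i\cup B_i)$ let
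$$X_v=\{i: v\in A_i\},\qquad Y_v=\{i:v\in B_i\}.$$
The rectangles $X_v\times Y_v$ partition $\{(i,j):i\ne j\}$. In particular, for each $i$,
\begin{equation}\label{part}
\text{both }\{Y_v\}_{v\in A_i}\text{ and }\{X_v\}_{v\in B_i}\text{ partition }[m]\setminus\{i\}.
\end{equation}
Two distinct elements $u,v$ are \emph{adjacent} if $X_u\cap X_v\ne\emptyset$, and $N(v)$ is the set of elements adjacent to $v$. If $u$ and $v$ are adjacent, then $Y_u\cap Y_v=\emptyset$. So in this graph every $A_i$ is a clique and every $B_i$ is independent.

An element is \emph{idle} on $I\subseteq[m]$ if it lies in no $A_i$ with $i\in I$, or in no $B_i$ with $i\in I$. If we keep only the pairs indexed by $I$ and delete some elements idle on $I$, we obtain a system again. An \emph{exact transversal} is a set $C$ with $|C\cap B_i|=1$ for all $i$.

\section{The weighted inequality -- proofs}\label{weighted}

\thmkraft*

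Put $\mu_i=x^{|A_i|}y^{|B_i|}$, and let $\mu(I)=\sum_{i\in I}\mu_i$ be the \emph{weight} of $I$. The induction needs a stronger statement.

\begin{prop}\label{strong}
If $k$ is large enough, then every system satisfies
\begin{enumerate}
\item[(i)] $\mu([m])\le1$,
\item[(ii)] $\mu([m])\le1-x^{3|C|}$ for every exact transversal $C$.
\end{enumerate}
\end{prop}

Induction on a weighted inequality by deleting elements goes back to~\cite{BO} and is also the method of~\cite{Hol,KMN}. We use it to show that a minimal counterexample is close to a product whose outer factor consists of about $k$ singletons and their complements. Then we show that the deviations from this product lose more weight than they add.

All asymptotic notation in this section refers to $k\to\infty$ and is uniform over systems. The implied constants are absolute. Note that $x=(e+o(1))/k$ and $x<e/k$. Moreover,
\begin{equation}\label{star}
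d\,xy^{d-1}\le1\quad\text{for every integer }d\ge1,
\end{equation}
because the left side is largest at $d=k$ and $d=k+1$, where it equals $1$.

\subsection{A minimal counterexample}

Take a counterexample to Proposition~\ref{strong} with $m+\sum_i(|A_i|+|B_i|)$ minimal, and put $W=\mu([m])$. Both statements hold for $m\le1$, so $m\ge2$ and $\mu_i\le x$ for all $i$. If (i) fails, put $C=\emptyset$ and $\omega=0$. Otherwise let $C$ be an exact transversal violating (ii), and put $\omega=x^{3|C|}$. Removing one pair shows that $W\le1+x$, so
$$1-x^3\le1-\omega<W\le1+x.$$

Suppose that we keep the pairs in $I$ and delete some elements idle on $I$, of which $\alpha_i$ lie in $A_i$ and $\beta_i$ lie in $B_i$. By minimality,
\begin{equation}\label{del}
\sum_{i\in I}\mu_i\,x^{-\alpha_i}y^{-\beta_i}\le1,
\end{equation}
unless we have changed nothing, in which case the sum is $W\le2$.

The element $v$ and all its non-neighbours are idle on $X_v$. Similarly, $v$ and all its neighbours are idle on $Y_v$. Hence
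\begin{gather}
\sum_{i\in X_v}\mu_i\,y^{-|B_i\setminus N(v)|}\le x,\label{EA}\\
\sum_{i\in Y_v}\mu_i\,x^{-|A_i\cap N(v)|}\le1.\label{EB}
\end{gather}
Let $D_v=\{i\in Y_v:A_i\cap N(v)\ne\emptyset\}$. Since $d\le x^{1-d}$ for integers $d\ge0$, inequality~\eqref{EB} gives
\begin{equation}\label{ED}
\mu(D_v)\le\sum_{i\in Y_v}\mu_i|A_i\cap N(v)|\le x.
\end{equation}
If $u\ne v$, then deleting $u$ and $v$ gives
\begin{equation}\label{EX}
\mu(X_u\cap X_v)\le x^2.
\end{equation}

Put $p_v=\mu(X_v)$ and $q_v=\mu(Y_v)$. Remove the pairs in $Y_v$ and delete $v$. The new weight is $W-q_v+(1/x-1)p_v$, and by minimality it is at most $1-\omega<W$. Alternatively, remove the pairs in $X_v$ and delete $v$. The new weight is $W-p_v+q_v/k$. It is at most $1$, and it is at most $1-\omega$ if $v\notin C$. Therefore
\begin{equation}\label{bal}
\frac{q_v}k-x^3\le p_v\le2xq_v\quad\text{for all }v,\qquad p_v\ge \frac{q_v}k\quad\text{for }v\notin C.
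\end{equation}

For $0<\delta<1$ let
$$T_\delta=\{v:q_v\ge\delta\},\qquad \tau_i(\delta)=\sum_{v\in A_i\setminus T_\delta}q_v.$$
By~\eqref{part} we have $|A_i\cap T_\delta|\le2/\delta$, so $\sum_{v\in T_\delta}p_v\le4/\delta$. The sets $Y_v$ with $v\in C$ are pairwise disjoint, so $|C\cap T_\delta|\le2/\delta$. Now~\eqref{bal} yields
\begin{equation}\label{Tsize}
|T_\delta|=O(k/\delta^2).
\end{equation}

\subsection{Two counting lemmas}

The third case in the next proof uses a dichotomy like the one in Yannakakis's protocol~\cite{Yan} for the clique versus independent set problem.

\begin{lemma}\label{tail}
For $0<\delta<1$ and $s\ge0$ we have
\begin{gather}
\mu\{i:|A_i\cap T_\delta|\ge s\}=O(\delta^{-2}e^{-s/100}),\label{many}\\
\sum_i\mu_i\tau_i(\delta)=O(\sqrt\delta).\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Write $T=T_\delta$, $a_i=|A_i\cap T|$ and $b_i=|B_i\cap T|$. We first prove
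\begin{equation}\label{moment}
\sum_i\mu_i\exp\left(\frac{a_i+b_i/k}{100}\right)=O(\delta^{-2}).
\end{equation}
Form $P\subseteq T$ by including each element independently with probability $\theta$. All elements of $T$ are idle on $\{i:A_i\cap T\subseteq P,\ B_i\cap P=\emptyset\}$. Taking expectations in~\eqref{del}, we get
$$\sum_i\mu_i\left(\frac\theta x\right)^{a_i}\left(\frac{1-\theta}y\right)^{b_i}\le2.$$
We split the indices in~\eqref{moment} into three classes.

If $a_i\le b_i/(8k)$, use $\theta=1/(2k+2)$. The factor multiplying $\mu_i$ is at least $6^{-a_i}(1+\frac1{2k})^{b_i}\ge e^{b_i/(4k)}$. So these indices contribute at most $2$ to~\eqref{moment}.

If $b_i/k\le a_i/20$, use $\theta=2x$. The factor is at least $2^{a_i}e^{-7b_i/k}\ge e^{a_i/3}$, so these indices also contribute at most $2$.

For the remaining indices, both $a_i$ and $b_i/k$ are positive and at least $(a_i+b_i/k)/21$. Either some $u\in A_i\cap T$ is non-adjacent to at least half of $B_i\cap T$, or some $v\in B_i\cap T$ is adjacent to at least half of $A_i\cap T$. Summing~\eqref{EA} over $T$ shows that $\sum\mu_iy^{-b_i/2}\le x|T|$ over the indices of the first kind. Summing~\eqref{EB} over $T$ shows that $\sum\mu_ix^{1-\lceil a_i/2\rceil}\le x|T|$ over those of the second kind. Here $y^{-b_i/2}\ge e^{b_i/(3k)}$ and $x^{1-\lceil a_i/2\rceil}\ge2^{a_i}/4$, while $x|T|=O(\delta^{-2})$ by~\eqref{Tsize}. This proves~\eqref{moment}, and~\eqref{many} follows.

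Jensen's inequality and~\eqref{moment} give $\sum_{v\in T_\delta}q_v=\sum_i\mu_ib_i=O(k\ln(2/\delta))$. We apply this with $2^{-s}\delta$ in place of $\delta$, for $s=1,2,\dots$, and use~\eqref{bal}:
$$\sum_i\mu_i\tau_i(\delta)=\sum_{v\notin T_\delta}p_vq_v\le2x\sum_{v\notin T_\delta}q_v^2
\le2x\sum_{s\ge1}2^{1-s}\delta\cdot O\left(k\ln\frac{2^{s+1}}\delta\right)=O(\sqrt\delta).\qedhere$$
\end{proof}

\begin{lemma}\label{pairs}
Every set $T$ of elements satisfies $\mu\{i:|A_i\cap T|\ge2\}=O(|T|k^{-3/2})$.
\end{lemma}

\begin{proof}
Let $g_i$ be the number of adjacent pairs $(u,v)$ with $u\in A_i\cap T$ and $v\in B_i\cap T$. By~\eqref{ED} we have $\sum_i\mu_ig_i\le x|T|$. So the indices with $g_i>\sqrt k$ have weight $O(|T|k^{-3/2})$.

Fix $u\in T$, and form $P\subseteq N(u)\cap T$ by including each element independently with probability $\theta=1/\sqrt k$. The element $u$ and all elements of $P$ are idle on
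$$I=\{i\in X_u:A_i\cap P\ne\emptyset,\ B_i\cap P=\emptyset\},$$
so $\mu(I)\le x^2$ by~\eqref{del}. An index $i\in X_u$ with $|A_i\cap T|\ge2$ and $g_i\le\sqrt k$ lies in $I$ with probability at least $\theta(1-\theta)^{\sqrt k}\ge\theta/4$. Hence such indices have weight at most $4x^2\sqrt k=O(k^{-3/2})$. Sum over $u\in T$.
\end{proof}

\subsection{The blocks}

Put $\eta=k^{-1/100}$, $L=T_{1-\eta}$ and $K=|L|$. Any two sets $Y_u,Y_v$ with $u,v\in L$ intersect, so $L$ is independent. Thus the sets $X_v$ with $v\in L$ are pairwise disjoint. We call them \emph{blocks}, and we let $R$ be the set of indices in no block.

Take $\delta=k^{-1/5}$. By Lemma~\ref{pairs} and~\eqref{Tsize}, the indices with $|A_i\cap T_\delta|\ge2$ have weight $O(k^{-1/10})$. Every other $i\in R$ has $\tau_i(\delta)\ge W-\mu_i-(1-\eta)\ge\eta/2$ by~\eqref{part}. So~\eqref{small} gives
\begin{equation}\label{Rsmall}
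\mu(R)=O(k^{-9/100}).
\end{equation}
If $w\notin L$ and $X_w$ meets a block $X_u$, then $w$ is adjacent to $u$, so $q_w\le W-q_u\le2\eta$. By~\eqref{bal},
\begin{equation}\label{light}
p_w=o(1/k)\quad\text{whenever $w\notin L$ and $X_w$ meets a block.}
\end{equation}

For $v\in L$ put $F_v=Y_v\setminus(D_v\cup R)$. Then $\mu(F_v)=1-o(1)$ by~\eqref{ED} and~\eqref{Rsmall}. We say that $w$ \emph{covers} the indices in $X_w$. By~\eqref{part}, the elements of $B_i$ cover every index except $i$. An element that covers an index of $F_v$ lies outside $N(v)\cup\{v\}$, and it either belongs to $L$ or satisfies~\eqref{light}.

\begin{claim}\label{size}
We have $p_v=(1+o(1))/k$ for all $v\in L$, and $K=(1+o(1))k$.
\end{claim}

\begin{proof}
The lower bound on $p_v$ follows from~\eqref{bal}. Choose $v\in L$ with $p_v$ largest, and write $p_v=t/k$, so that $1-o(1)\le t\le e$. If $i\in X_v$, then $B_i\setminus N(v)$ covers $F_v$, so it has at least $(1-o(1))k/t$ elements. Now~\eqref{EA} gives $\ln t\le1-1/t+o(1)$. Since $\ln t>1-1/t$ for $t\ne1$, this forces $t=1+o(1)$. The estimate for $K$ follows from~\eqref{Rsmall}.
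\end{proof}

\begin{claim}\label{sees}
If $u,v\in L$ are distinct, then $\mu(X_u\cap F_v)\ge1/(100k)$.
\end{claim}

\begin{proof}
The element $u$ and all of $N(v)$ are idle on $X_u\cap D_v$, and $u\notin N(v)$. So~\eqref{del} gives $\mu(X_u\cap D_v)\le x^2$, and likewise $\mu(X_v\cap D_u)\le x^2$. If the claim fails, then $I=X_u\setminus Y_v$ has weight at least $(0.99-o(1))/k$.

Suppose first that $\mu(X_v\cap Y_u)\ge1/(2k)$, and let $i\in I$. Let $s$ be the number of elements $w\in B_i\setminus(N(u)\cup L)$ for which $X_w$ meets a block. Since $v\notin B_i$, these elements cover $X_v\cap F_u$, which has weight at least $(1/2-o(1))/k$. By~\eqref{EX},
$$s\ge\left(\frac1{2e^2}-o(1)\right)k\ge\frac k{15}.$$
Together with $B_i\cap L$, they cover $F_u$. Hence $|B_i\cap L|\ge(1-o(1))k-o(s)$ by~\eqref{light} and Claim~\ref{size}. Thus $|B_i\setminus N(u)|\ge(16/15-o(1))k$. Now~\eqref{EA} gives $\mu(I)\le(e^{-1/15}+o(1))/k<0.94/k$, a contradiction.

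Suppose next that $\mu(X_v\cap Y_u)<1/(2k)$. Then $I'=I\cup(X_v\setminus Y_u)$ has weight at least $(1.49-o(1))/k$. Both $u$ and $v$ are idle on $I'$, and each $A_i$ with $i\in I'$ contains one of them. Each $B_i$ with $i\in I'$ needs at least $(1-o(1))k$ elements to cover $F_u\cap F_v$. These elements lie outside $N(u)\cup N(v)\cup\{u,v\}$, so they are idle on $I'$ too. By~\eqref{del} we get $\mu(I')\le xy^{(1-o(1))k}=(1+o(1))/k$, again a contradiction.
\end{proof}

For $v\in L$ and $i\in X_v$ define
$$h_i=|B_i\setminus(N(v)\cup L)|,\qquad t_i=|L\setminus(B_i\cup\{v\})|.$$
If $u\in L\setminus(B_i\cup\{v\})$, then $X_u\cap F_v$ is covered by elements counted in $h_i$. Claim~\ref{sees} and~\eqref{light} therefore give $h_i\ge2t_i$. Consequently
$$|B_i\setminus N(v)|=K-1-t_i+h_i\ge K-1+h_i/2.$$
Since $y^{-h/2}\ge1+h/(3k)$ for $h\ge0$, inequalities~\eqref{EA} and~\eqref{star} yield
\begin{equation}\label{block}
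\sum_{i\in X_v}\mu_i\left(1+\frac{h_i}{3k}\right)\le xy^{K-1}\le\frac1K.
\end{equation}
Define the \emph{deficit} $\Delta=1-\sum_{v\in L}p_v$. Summing~\eqref{block} over $L$, we obtain $\Delta\ge0$ and
\begin{equation}\label{extra}
\sum_{i\notin R}\mu_ih_i\le3k\Delta.
\end{equation}

\subsection{The indices outside the blocks}

For $v\in L$ let
$$G_v=\{i\in X_v:h_i=0\},\qquad V_v=\bigcup_{i\in G_v}(B_i\setminus L).$$
By~\eqref{extra},
\begin{equation}\label{good}
\sum_{v\in L}\mu(G_v)\ge1-(3k+1)\Delta.
\end{equation}
If $i\in G_v$, then $B_i\cap L=L\setminus\{v\}$ and $B_i\setminus L\subseteq N(v)$. So an element of $V_v$ is adjacent to $v$ and to no other element of $L$. In particular, the sets $V_v$ are pairwise disjoint.

Suppose that $P\subseteq V_v$ meets each $B_i$, $i\in G_v$, at most once. Keep the pairs with $i\in G_v$ and $B_i\cap P\ne\emptyset$, and delete $L$, which is idle on them. The result is a smaller system with exact transversal $P$, and each weight has been multiplied by $1/(xy^{K-1})\ge K$. Statement (ii) for this system gives
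\begin{equation}\label{trans}
\mu\{i\in G_v:B_i\cap P\ne\emptyset\}\le\frac{1-x^{3|P|}}K.
\end{equation}

\begin{claim}\label{Rlarge}
We have $\mu(R)>\Delta/2>0$.
\end{claim}

\begin{proof}
We first show that $\omega\le\Delta/2$. We may assume $\omega>0$. The set $C$ contains at most one element of $L$, because the sets $Y_v$ with $v\in C$ are disjoint. If it contains one, let $v$ be that element. Otherwise choose $v\in L$ such that $C\not\subseteq V_v$, which is possible as the sets $V_v$ are disjoint. In both cases $P=C\cap V_v$ is a proper subset of $C$ that meets every $B_i$ with $i\in G_v$. Use~\eqref{trans} for this block and~\eqref{block} for the others. By~\eqref{good} we get $x^{3|C|-3}/K\le(3k+1)\Delta$. Hence $\omega\le x^3K(3k+1)\Delta\le\Delta/2$.

Since $1-\Delta+\mu(R)=W>1-\omega$, it follows that $\mu(R)>\Delta/2$. In particular, there is an index $j\in R$. For each $v\in L$ the set $A_j\cap V_v$ meets every $B_i$ with $i\in G_v$, so $\mu(G_v)<1/K$ by~\eqref{trans}. Now~\eqref{good} gives $\Delta>0$.
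\end{proof}

The next claim contradicts Claim~\ref{Rlarge}, and so completes the proof of Proposition~\ref{strong} and Theorem~\ref{kraft}.

\begin{claim}
We have $\mu(R)=o(\Delta)$.
\end{claim}

\begin{proof}
\emph{Case 1: $\Delta<k^{-2}$.} Put $\delta=\Delta^6$. By~\eqref{small}, the indices $j$ with $\tau_j(\delta)>\Delta$ have weight $O(\Delta^2)$. Let $j$ be any other index in $R$, and put $P_v=A_j\cap T_\delta\cap V_v$. If $i\in G_v$ and $B_i\cap P_v=\emptyset$, then $i\in Y_w$ for some $w\in A_j\setminus T_\delta$. So these indices $i$, taken over all blocks, have weight at most $\Delta$. By~\eqref{good} and~\eqref{trans},
$$\frac1K\sum_{v\in L}x^{3|P_v|}\le(3k+2)\Delta\le4\sqrt\Delta.$$
The sets $P_v$ are disjoint, so by convexity the left side is at least $x^{3|A_j\cap T_\delta|/K}$. Hence
$$|A_j\cap T_\delta|\ge\frac{K\left(\frac12\ln(1/\Delta)-\ln4\right)}{3\ln(1/x)}\ge\sqrt k\,\ln(1/\Delta).$$
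By~\eqref{many}, such indices $j$ have weight $O(\Delta^{\sqrt k/100-12})$. Thus $\mu(R)=O(\Delta^2)=o(\Delta)$.

\smallskip
\emph{Case 2: $\Delta\ge k^{-2}$.} Put $\delta_0=k^{-1/50}$, $\delta=k^{-8}$ and $T'=T_{\delta_0}\setminus L$. For $w\notin L$, let $q_w^+$ be the weight of those $i\in Y_w$ that lie in a block $X_v$ with $w\notin N(v)$. All other indices of $Y_w\setminus R$ lie in $D_w$. So~\eqref{ED} and~\eqref{extra} give
\begin{equation}\label{qplus}
\mu(Y_w\setminus R)\le q_w^++x,\qquad\sum_{w\notin L}q_w^+=\sum_{i\notin R}\mu_ih_i\le3k\Delta.
\end{equation}
By~\eqref{Rsmall}, every $w\in T'$ has $q_w^+\ge\delta_0/2$, and therefore $|T'|\le6k\Delta/\delta_0$. We discard three sets of indices $j$, each of weight $o(\Delta)$.
\begin{itemize}
\item Those with $|A_j\cap T'|\ge2$. By Lemma~\ref{pairs}, their weight is $O(\Delta k^{-1/2}/\delta_0)$.
\item Those with $\sum_{w\in A_j\setminus T_{\delta_0}}q_w^+>\eta/4$. By~\eqref{bal} and~\eqref{qplus}, their weight is at most
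$$\frac4\eta\sum_{w\notin T_{\delta_0}}p_wq_w^+\le\frac4\eta\cdot2x\delta_0\cdot3k\Delta=O(\Delta\delta_0/\eta).$$
\item Those with $\tau_j(\delta)>\eta/4$. By~\eqref{small}, their weight is $O(k^{-4}/\eta)$.
\end{itemize}
Let $j\in R$ be a remaining index. The sets $Y_w\setminus R$ with $w\in A_j$ partition $[m]\setminus R$, which has weight $1-o(\eta)$. At most one $w\in A_j$ lies in $T_{\delta_0}$, and it contributes less than $1-\eta$. The elements outside $T_\delta$ contribute at most $\eta/4$. By~\eqref{qplus}, the elements of $T_\delta\setminus T_{\delta_0}$ contribute at most $\eta/4+x|A_j\cap T_\delta|$. It follows that
$$|A_j\cap T_\delta|\ge(1/2-o(1))\eta/x\ge\sqrt k.$$
By~\eqref{many}, such indices have weight $O(k^{16}e^{-\sqrt k/100})=o(\Delta)$.
\end{proof}

\thmexact*

\begin{proof}
In an $(a,b)$-bounded system every $\mu_i$ is at least $x^ay^b$. We have $1/x=ky^{k-1}$ and $b=(k-1)a+r$. So Theorem~\ref{kraft} gives
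$$m\le x^{-a}y^{-b}=k^ay^{-r}=k^{a-r}(k+1)^r.$$
Construction~\ref{stars} attains this bound.
\end{proof}

\section{The growth rate -- upper bounds}\label{spectral}

We start from the matrices used by King, Magnan and Palmer~\cite{KMP}. Consider an $(a,b)$-bounded system of size $m\ge2$. Let $J$ be the $m\times m$ all-ones matrix, and let $M_v$ be the $0$--$1$ matrix with support $X_v\times Y_v$. We ignore the elements with $M_v=0$. Put $\sigma_v=\sqrt{|X_v||Y_v|}/m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
S:=\sum_v\sigma_v\le\frac1m\sqrt{\sum_v|X_v|\cdot\sum_v|Y_v|}\le\sqrt{ab}.
\end{equation}
Fix a constant $c>0$, to be chosen later, and let $t_v=c\sigma_v$. For $t>0$ define
$$Q_t=\frac1m\Bigl(J-\sum_{v:\,t_v>t}M_v\Bigr),\qquad r(t)=1+|\{v:t_v>t\}|.$$
We write $\|\cdot\|$ for the Frobenius norm of a matrix and $|\cdot|$ for the Euclidean norm of a vector. The rectangles $X_v\times Y_v$ partition the off-diagonal positions, so
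$$\tr Q_t=1,\qquad\|Q_t\|^2=\frac1m+\sum_{v:\,t_v\le t}\sigma_v^2.$$
Consequently
\begin{equation}\label{frob}
\int_{1/m}^1\frac{\|Q_t\|^2}{t^2}\,dt\le1+\sum_v\frac{\sigma_v^2}{t_v}=1+\frac Sc.
\end{equation}
Also, for $t\le t'$ we have
\begin{equation}\label{ranks}
\rank Q_{t'}\le r(t'),\qquad\rank(Q_{t'}-Q_t)\le r(t)-r(t').
\end{equation}

The proof of~\eqref{kmp} in~\cite{KMP} applies the inequality $(\tr Q)^2\le\|Q\|^2\rank Q$ to each $Q_t$ separately. That inequality is tight only for multiples of orthogonal projections. We gain by showing that it cannot be nearly tight at two scales $t$ and $3t$ when the two matrices differ by a matrix of small rank.

\subsection{Comparing two scales}

Let $Q$ be a real square matrix, $t>0$ and $0<s<1$. Define $\nu(Q,t,s)$ as the largest dimension of a subspace $U\subseteq(\ker Q)^\perp$ such that
$$|Q\xi-t\xi|^2<st^2|\xi|^2\quad\text{for all nonzero }\xi\in U.$$

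\begin{lemma}\label{onescale}
$\displaystyle 2t\tr Q-\|Q\|^2\le t^2\int_0^1\nu(Q,t,s)\,ds.$
\end{lemma}

\begin{proof}
Let $\rho_1,\rho_2,\dots$ be the singular values of the map $\xi\mapsto(Q\xi-t\xi)/t$ restricted to $(\ker Q)^\perp$. Then $\nu(Q,t,s)$ is the number of indices $\ell$ with $\rho_\ell^2<s$. Sum the identity
$$2t\langle\xi,Q\xi\rangle-|Q\xi|^2=t^2|\xi|^2-|Q\xi-t\xi|^2$$
over orthonormal bases of $(\ker Q)^\perp$ and of $\ker Q$. The second basis contributes nothing, so
$$2t\tr Q-\|Q\|^2=t^2\sum_\ell(1-\rho_\ell^2)\le t^2\int_0^1\nu(Q,t,s)\,ds.\qedhere$$
\end{proof}

\begin{lemma}\label{twoscales}
Let $Q,Q'$ be real square matrices of the same size, $t>0$ and $0<s<1/3$. Then
$$\nu(Q,3t,s)+\nu(Q',t,1-3s)\le\rank Q+\rank(Q-Q').$$
\end{lemma}

\begin{proof}
By scaling we may assume $t=1$. Put $s'=1-3s$. Let $U$ and $U'$ be subspaces attaining $\nu(Q,3,s)$ and $\nu(Q',1,s')$, and put $U''=U'\cap\ker(Q-Q')$. Then $\dim U''\ge\dim U'-\rank(Q-Q')$.

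Take a nonzero $\xi\in U''$ and write $\xi=\xi_1+\xi_2$ with $\xi_1\in(\ker Q)^\perp$ and $\xi_2\in\ker Q$. Put $\zeta=Q\xi_1=Q\xi=Q'\xi$. Expanding both sides, and using $\xi_1\perp\xi_2$ and $s'+3s=1$, we find
$$s'\bigl(|\zeta-3\xi_1|^2-9s|\xi_1|^2\bigr)+3s\bigl(|\zeta-\xi|^2-s'|\xi|^2\bigr)
=\bigl|\zeta-(1+2s')\xi_1-3s\xi_2\bigr|^2\ge0.$$
The second bracket is negative because $\xi\in U'$. So the first bracket is positive, which implies $\xi_1\notin U$, and in particular $\xi_1\ne0$.

Thus the orthogonal projection onto $(\ker Q)^\perp$ is injective on $U''$, and the image of $U''$ meets $U$ only in $0$. Hence $\dim U+\dim U''\le\rank Q$, and the lemma follows.
\end{proof}

\thmrate*

\begin{proof}
Put
$$g(t)=\int_0^{1/4}\nu(Q_t,t,s)\,ds,\qquad h(t)=\int_{1/4}^1\nu(Q_t,t,s)\,ds.$$
Lemma~\ref{twoscales} and~\eqref{ranks} give
$$3g(3t)+h(t)=3\int_0^{1/4}\bigl(\nu(Q_{3t},3t,s)+\nu(Q_t,t,1-3s)\bigr)\,ds\le\frac34\,r(t).$$
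Lemma~\ref{onescale} gives $2/t-\|Q_t\|^2/t^2\le g(t)+h(t)$. Integrate this over $[1/m,1]$. Using~\eqref{frob} and $g,h\ge0$, we obtain
$$2\ln m-1-\frac Sc\le\int_0^1\bigl(3g(3t)+h(t)\bigr)\,dt\le\frac34\int_0^1r(t)\,dt\le\frac34(1+cS).$$
Choose $c=2/\sqrt3$. By~\eqref{cs},
$$\ln m(a,b,1)\le\frac{\sqrt3}2\sqrt{ab}+\frac78.$$
To remove the constant, apply this with $(\ell a,\ell b)$ in place of $(a,b)$. By~\eqref{prod} we have $m(\ell a,\ell b,1)\ge m(a,b,1)^\ell$. Divide by $\ell$ and let $\ell\to\infty$.
\end{proof}

\subsection{Symmetric systems}

In a symmetric system we can compare all scales at once.

\thmsym*

\begin{proof}
The load of $v$ is $m^2\sigma_v^2$, so every $Q_t$ is a symmetric matrix. Define $f(z)=z(z-1-\ln z)$ for $0<z<1$, and $f(z)=0$ for all other real $z$. On $(0,1)$ the derivative $2z-2-\ln z$ is convex and changes sign exactly once, at $z=0.20318\ldots$. So $f$ is nonnegative and unimodal, with maximum $\gamma<0.16191$. Let
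$$\Phi(t)=t\sum_z f(z/t),$$
where $z$ runs over the eigenvalues of $Q_t$ with multiplicity.

For fixed $z$, the derivative of $tf(z/t)$ with respect to $t$ is $z/t-z^2/t^2$ if $0<z<t$, and $0$ otherwise. In both cases it is at least $z/t-z^2/t^2$. So between consecutive values of the $t_v$ we have
$$\Phi'(t)\ge\frac1t-\frac{\|Q_t\|^2}{t^2}.$$

Suppose that exactly $d$ elements have $t_v=t$. Then at $t$ the matrix changes by a symmetric matrix of rank at most $d$. If this matrix has $d_+$ positive and $d_-$ negative eigenvalues, then by Weyl's inequalities the number of eigenvalues above any given level changes by an amount in $[-d_-,d_+]$. So the number of eigenvalues in any interval changes by at most $d$. Since $f$ is the integral over $0<s<\gamma$ of the indicator functions of the intervals $\{f>s\}$, the jump of $\Phi$ at $t$ is at most $\gamma td$ in absolute value.

Finally, $\Phi(1/m)\ge0$ and $\Phi(1)\le\gamma\,r(1)\le\gamma+\gamma\sum_{v:\,t_v>1}t_v$. Integrating $\Phi'$ over $[1/m,1]$ and using~\eqref{frob}, we get
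$$\ln m-1-\frac Sc\le\Phi(1)+\gamma\sum_{v:\,t_v\le1}t_v\le\gamma+\gamma cS.$$
With $c=1/\sqrt\gamma$ and~\eqref{cs}, this gives $\ln m\le1+\gamma+2\sqrt{\gamma ab}$. Here $e^{1+\gamma}<4$ and $e^{2\sqrt\gamma}<2.2362$.
\end{proof}

\section{Constructions}\label{constructions}

Both constructions are instances of the product from~\cite{FGK} that proves~\eqref{prod}. Take an outer system $\{(A_i,B_i)\}_i$. For each $i$ take a copy $\{(A_{ij},B_{ij})\}_j$ of an inner system, on a new ground set of its own. Then the pairs $(A_i\cup A_{ij},B_i\cup B_{ij})$ form a system.

\begin{constr}\label{stars}
The singletons of a $d$-element set, paired with their complements, form a $(1,d-1)$-bounded system of size $d$. Multiply $a-r$ such systems with $d=k$ and $r$ such systems with $d=k+1$. The product is $(a,(k-1)a+r)$-bounded and has size $k^{a-r}(k+1)^r$, as required in Theorem~\ref{exact}.
\end{constr}

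\begin{constr}\label{pentagon}
The pairs $(\{i,i+1\},\{i+2,i+4\})$ modulo $5$ form a system of size $5$. Its $s$-fold product is $(2s,2s)$-bounded, and its $5^s$ pairs are indexed by the words of length $s$ over $\mathbb Z_5$. An element coming from the $\ell$th factor has load $(2\cdot5^{s-\ell})^2$. If the words $i$ and $j$ first differ in position $\ell$, then the elements of $A_i\cap B_j$ and $A_j\cap B_i$ both come from the $\ell$th factor. So this system is symmetric.
\end{constr}

\section{Conjectures, open problems}

The value of $\lambda$ remains unknown. By Theorem~\ref{sym}, any construction with growth rate above $2.2362$ must fail to be symmetric. We expect that the pentagon cannot be beaten.

\begin{conj}
$\displaystyle\lim_{n\to\infty}m(n,n,1)^{1/n}=\sqrt5$.
\end{conj}

We have not computed $k_0$, and our proof would give a very large value. The smallest possible value is at least $4$. Indeed, $m(2,3,1)=7$ and $m(2,5,1)=12$ by~\cite{FGK}. So~\eqref{prod} gives $m(4,8,1)\ge84>3^4$, and Theorems~\ref{exact} and~\ref{kraft} both fail for $k=3$. We know of no counterexample for larger $k$.

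\begin{conj}
Theorems~\ref{exact} and~\ref{kraft} hold with $k_0=4$. In particular, Construction~\ref{stars} is optimal whenever $b\ge3a$.
\end{conj}

\end{document}
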